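\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{df}{\par\medskip\textbf{Definition.}}{\par\medskip}
\renewenvironment{proof}{\par$\square\quad$}{$\blacksquare$\par\medskip}
\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Or}{\mathbf O}\newcommand{\SO}{\mathbf{SO}}\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Un}{\mathbf U}\newcommand{\Sp}{\mathbf{Sp}}\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\om}{\omega}\newcommand{\la}{\lambda}\newcommand{\ph}{\varphi}
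\newcommand{\ot}{\otimes}\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Her}{Herm}\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{On the orbit space of an irreducible\\ connected compact linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\begin{df} An $n$-dimensional polyhedron is a \emph{rational homology manifold} if its local
homology over $\QQ$ at every point is that of $\R^n$.
\end{df}

Every triangulable topological manifold has this property. Manifolds are always understood
to have no boundary.

Let $V$ be a Euclidean space and $G\subset\Or(V)$ a compact group with Lie algebra $\g$. The
topological counterpart of the Shephard--Todd--Chevalley problem is to find the groups for
which $V/G$ is a manifold. For finite groups it was solved by Mikhailova~\cite{Mi} and
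Lange~\cite{La}. Styrt treated groups whose identity component is a torus~\cite{S1,S5} (see
also~\cite{AG}) or is simple of dimension three~\cite{S2,S6}. He also began the study of
irreducible groups, showing that for simple classical groups of higher rank the quotient is
not a \emph{smooth} manifold, with two possible exceptions~\cite{S3,S4}. The representations
of simple groups whose quotient has a boundary are listed in~\cite{GKW}.

We solve the problem for all irreducible connected groups, simple or not. There are no
infinite series: the answer consists of fifteen groups.

An irreducible real representation is determined by an irreducible complex representation
$W$, where either $V\ot\CC=W$ or $V=W$ as a real space. We put $\delta=1$ in the first case
and $\delta=2$ in the second.

\begin{theorem}\label{main} For a nontrivial irreducible connected compact group
$G\subset\Or(V)$ the following are equivalent:
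\begin{enumerate}
\item $V/G$ is homeomorphic to a vector space;
\item $V/G$ is a topological manifold;
\item $V/G$ is a rational homology manifold;
\item $G$ is the image of one of the representations in Table~\ref{list}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{rllrr}
No.&group&$W$&$\dim V$&$\dim V/G$\\\hline
1&$\SO_3$&$S^6\CC^2$&7&4\\
2&$\SO_3$&$S^8\CC^2$&9&6\\
3&$\SU_2$&$S^3\CC^2$&8&5\\
4&$\Un_2$&$S^3\CC^2$&8&4\\
5&$\SU_2\times\SU_2$&$S^5\CC^2\ot\CC^2$&12&6\\
6&$\SO_3\times\SU_2$&$\CC^3\ot\CC^2$&12&6\\
7&$\SO_3\times\Un_2$&$\CC^3\ot\CC^2$&12&5\\
8&$\SO_4\times\SU_2$&$\CC^4\ot\CC^2$&16&7\\
9&$\SO_4\times\Un_2$&$\CC^4\ot\CC^2$&16&6\\
10&$\SU_3\times\SO_3$&$\CC^3\ot\CC^3$&18&7\\
11&$\Sp_2\times\SU_3$&$\CC^4\ot\CC^3$&24&6\\
12&$\Sp_2\times\Sp_1\times\SO_3$&$\CC^4\ot\CC^2\ot\CC^3$&24&8\\
13&$\mathbf G_2\times\SO_4$&$\CC^7\ot\CC^4$&28&8\\
14&$\Spin_7\times\SO_5$&$\CC^8\ot\CC^5$&40&9\\
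15&$\Sp_3\times\SU_4$&$\CC^6\ot\CC^4$&48&12
\end{tabular}
\caption{The fifteen groups}\label{list}
\end{table}

In particular, for any other nontrivial irreducible connected group, no space
$(V\oplus\R^d)/G$ is a manifold, smooth or topological. Nos.~1--3 belong to the class examined
in~\cite{S2}. No.~9 corresponds to the theorem of Walck, Glasbrenner, Lochman and
Hilbert~\cite{W} that the entanglement types of three qubits form a $5$-sphere. We prove all
fifteen cases.

The exclusion of the other groups rests on a result about arbitrary compact linear groups.
As in~\cite{S1}, put $N_v=(\g v)^\perp$, and let $M_v$ be the orthogonal complement of
$N_v^{G_v}$ in $N_v$. Write $S(M)$ for the unit sphere of $M$. For $\xi\in\g$ let $\|\xi\|$
be the operator norm on $V$, and put
\[
\om(\xi)=\rk\xi-\rk\ad\xi,\qquad Q(\xi)=\tfrac12\bigl(\tr(\ad\xi)^2-\tr\xi^2\bigr).
\]

\begin{df} A vector $w$ is \emph{elementary} if $\g_w\ne0$ and $G_w$ acts on $S(M_w)$ with
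finite stabilizers. The nonzero elements of $\g_w$ are then also called \emph{elementary}.
\end{df}

\begin{theorem}\label{gen} Let $G\subset\Or(V)$ be any compact group such that $V/G$ is a
rational homology manifold.
\begin{enumerate}
\item We have $\om(\xi)\ge4$ for all $\xi\ne0$, and $Q\ge0$ on each simple ideal.
\item Each algebra $\g_v$, in particular $\g$, is spanned by the algebras $\g_w$ with $w$
elementary and $G_w\subset G_v$.
\item Let $w$ be elementary and $0\ne\xi\in\g_w$. Then $\g_w$ has rank one. Either
$\om(\xi)=4$ and $Q(\xi)\le2\|\xi\|^2$, or $\om(\xi)=6$, $Q(\xi)\le3\|\xi\|^2$ and $\xi$ is
$G_w$-conjugate to $-\xi$. If $Q(\xi)=3\|\xi\|^2$, the eigenvalue $i\|\xi\|$ has multiplicity
at least three on $V\ot\CC$.
\end{enumerate}
\end{theorem}

Bounding $\om$ at one-dimensional stabilizers is Styrt's idea (see, for
instance,~\cite{S6}). Comparing the trace forms of $V$ and $\g$ goes back to Andreev, Vinberg
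and Elashvili~\cite{AVE}, who applied it to generic stabilizers. We apply it to elementary
ones, where it bounds the Dynkin index in terms of the length of the highest weight.

Theorem~\ref{gen} is proved in Section~\ref{aux}. Section~\ref{ex} constructs the
homeomorphisms, Section~\ref{est} contains the estimates for irreducible groups, and
Section~\ref{proof} proves Theorem~\ref{main}. We do not classify reducible or disconnected
groups.

\section{Auxiliary facts}\label{aux}

As a $G_v$-module, $V$ is the sum of $\g/\g_v$, $M_v$ and a trivial module. Hence $\om$ and
$Q$ on $\g_v$ can be computed in the representation $G_v\colon M_v$. By the slice theorem,
the stabilizers of this representation are the stabilizers of vectors of $N_v$ near $v$, and
$V/G$ is locally $N_v^{G_v}\times M_v/G_v$.

Assume, through Lemma~\ref{rankone}, that $V/G$ is a rational homology manifold. Then for
$M_v\ne0$ the space $S(M_v)/G_v$ has the rational homology of a sphere of its own dimension.
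In particular, $V/G$ has no strata of codimension one. This excludes the isotropy
representations of symmetric spaces, whose quotients are Weyl chambers; we call them
\emph{polar}. It also forces the principal stabilizer to be trivial, because a faithful
representation with nontrivial principal stabilizer has such a stratum
\cite[Proposition~1.1 and the discussion following it]{GL}.

We normalize the scalar product on a simple algebra so that the highest root $\theta$ has
$|\theta|^2=2$, and we identify the algebra with its dual. Let $\hv$ be the dual Coxeter
number. The Dynkin index is normalized to be $2\hv$ for the adjoint module; it is even for
orthogonal modules. On a simple ideal,
\[
Q(\xi)=q|\xi|^2,\qquad q=\tfrac12(\text{index of }V\ot\CC)-\hv\in\mathbb Z.
\]
The weights take integer values on $\theta$, and $\rk\ad\theta=4\hv-6$. Therefore
\begin{equation}\label{theta}
\om(\theta)\le4q+6,\quad\text{with equality if all these values are }0,\pm1.
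\end{equation}

Now we prove Theorem~\ref{gen}.

\begin{proof} 1. Choose $v\in V^\xi$ with minimal stabilizer. Then $\xi$ is invertible on
$M_v$, so $\om(\xi)>\dim M_v-\dim G_v=\dim M_v/G_v$. The space $S(M_v)/G_v^0$ is simply
connected. If its dimension were at most one, it would be acyclic, and $S(M_v)/G_v$ would be
rationally acyclic. Hence $\dim M_v/G_v\ge3$ and $\om(\xi)\ge4$. By~\eqref{theta}, $q\ge0$.

3. A torus of dimension at least two cannot act on a sphere with finite stabilizers, so
$\g_w$ has rank one.

Let $\dim\g_w=1$, and let $\xi$ have eigenvalues $\pm ia_1,\dots,\pm ia_r$ on $M_w$. Then
$\om(\xi)=2r$ and $Q(\xi)=\sum a_j^2$. The rational cohomology of $S(M_w)/G_w^0$ is
$\QQ[u]/(u^r)$ with $\deg u=2$, and $G_w$ acts on $u$ as on $\xi$. The invariants form the
cohomology of $S^{2r-2}$ only if $r=2$, or if $r=3$ and some element reverses $\xi$.

Let $\g_w=\su_2$. Then $\dim M_w=4r$, and the cohomology is $\QQ[u]/(u^r)$ with $u$ invariant
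of degree $4$. So $r=2$, and $M_w$ is $2\CC^2$ or $S^3\CC^2$. For the coroot $\xi$ we get
$\om(\xi)=6$, and either $Q(\xi)=0$, or $Q(\xi)=16$ and $\|\xi\|\ge3$.

2. Put $H=G_v$ and $S=S(M_v)$. The span $\mathfrak a$ in question is the Lie algebra of a
closed connected normal subgroup $A\subset H$. By induction on the stabilizer,
$\h_w\subset\mathfrak a$ for all $w\in S$. If all these $\h_w$ vanish, there is nothing to
prove. So suppose that some $\h_w\ne0$ and $\mathfrak a\ne\h$. By part~1, $\dim M_v\ge5$.

A positive invariant quadratic form on $\h/\mathfrak a$ gives a class $u\in H^4(B(H/A);\QQ)$
whose image in $H^*(BH;\QQ)$ is not nilpotent. Since $H/A$ acts on $S/A$ with finite
stabilizers, $u$ defines a class in $H^*_{H/A}(S/A;\QQ)=H^*(S/H;\QQ)$. Its pullback to
$H^*_H(S;\QQ)$ is the image of $u$ under $H^*(BH;\QQ)\to H^*_H(S;\QQ)$, and this map is
injective in degrees below $\dim M_v$.

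Thus $u\ne0$ on the rational homology sphere $S/H$. Consequently $\dim S/H=4$ and $u^2=0$
there, whence $\dim M_v\le8$ and $\dim H\le3$. Having a proper nonzero ideal, $\h$ is
commutative of dimension $2$ or $3$. But then the kernels of two nonproportional weights of
$M_v$ are algebras $\h_w$ that span $\h$, a contradiction.
\end{proof}

\begin{lemma}\label{rankone} Let $\xi\ne0$ have centralizer $\R\xi\oplus\mathfrak c$. If the
generic isotropy algebra of $\mathfrak c\colon V^\xi$ is zero, then $\om(\xi)\le6$. The
hypothesis holds if the form $Q$ of the representation $\mathfrak c\colon V^\xi$ is positive
definite.
\end{lemma}

\begin{proof} For generic $v\in V^\xi$ the algebra $\g_v$ has rank one. So $\xi$ is conjugate
to a multiple of an elementary element. For the last assertion, let $\mathfrak p$ be a generic
isotropy algebra. As a $\mathfrak p$-module, $V^\xi$ is $\mathfrak c/\mathfrak p$ plus a
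trivial module, so the form is nonpositive on $\mathfrak p$, as in~\cite{AVE}.
\end{proof}

For the converse direction we use the topological Poincar\'e conjecture and two known results.
\begin{itemize}
\item[(A)] If a finite linear group is generated by elements with fixed space of codimension
two, its quotient is homeomorphic to a vector space~\cite{Mi,La}.
\item[(B)] The quotient of a sum of three two-dimensional irreducible representations of
$\Or_2$ is a manifold. This is a case of~\cite[Theorem~1.4]{S1}.
\end{itemize}
The next lemma is a variant of a lemma in~\cite[\S2]{S1}.

\begin{lemma}\label{two} Let $G$ be connected, $V=V'\oplus V''$ and $\dim V\ge3$. If
$X=S(V)/G$ is a manifold and $X'=S(V')/G$ and $X''=S(V'')/G$ are contractible, then $V/G$ is
homeomorphic to a vector space.
\end{lemma}

\begin{proof} The manifold $X$ is simply connected, and $X\setminus X'$ deformation retracts
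onto $X''$. By duality, $\widetilde H_j(X)=H_j(X,X\setminus X')=H^{\dim X-j}(X')$. Hence $X$
is a sphere.
\end{proof}

\section{Basic examples}\label{ex}

The polynomial maps below are homogeneous for suitable positive weights and vanish only at
the origin. They are therefore proper, and it suffices to check that they induce bijections.
We write $\Her_0(\F^n)$ for the traceless Hermitian matrices over $\F=\R,\CC,\HH$, and $M_0$
for the traceless part of a matrix $M$.

\subsection{Gram matrices}

The first assertion of the next lemma is due to Arnold~\cite{Ar}.

\begin{lemma}\label{gram} The map $v\mapsto(v^*v)_0$ identifies the quotient of
$\operatorname{Hom}(\F^{n+1},\F^n)$ by $\Or_n$, $\Un_n$ or $\Sp_n$ with $\Her_0(\F^{n+1})$.
For $\F=\R,\CC$, the map $v\mapsto((v^*v)_0,\det v)$ identifies the quotient of $\End\F^n$ by
left multiplications from $\SO_n$ or $\SU_n$ with $\Her_0(\F^n)\oplus\F$.
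\end{lemma}

\begin{proof} In the first case the orbits correspond to singular matrices $M\ge0$. In the
second they correspond to pairs $(M,d)$ with $M\ge0$ and $\det M=|d|^2$. Along a line
$M_0+sE$, starting from its first semidefinite point, the determinant increases strictly from
$0$ to $\infty$.
\end{proof}

\begin{lemma}\label{cayley} There are homeomorphisms, equivariant for $\SO_5$ and $\SO_4$
respectively,
\[
(\R^8\ot\R^5)/\Spin_7\cong\Her_0(\R^5)\oplus\R^5,\qquad
(\R^7\ot\R^4)/\mathbf G_2\cong\Her_0(\R^4)\oplus\R^4\oplus\R.
\]
\end{lemma}

\begin{proof} We use the following facts from~\cite{HL}. The group $\Spin_7$ preserves the
Cayley $4$-form, which has comass one. It is transitive on orthonormal $3$-frames. The
stabilizer $\SU_2$ of such a frame acts on its orthogonal complement as on $\R\oplus\CC^2$,
and the first coordinate is given by the Cayley form.

For $v\colon\R^5\to\R^8$ put $M=v^*v$, and let $b\in\Lambda^4(\R^5)^*=\R^5$ be the pullback of
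the Cayley form. We claim that the orbits correspond bijectively to the pairs satisfying
\begin{equation}\label{Z}
M\ge0,\qquad b^TMb=\det M,\qquad bb^T\le\adj M.
\end{equation}
By $\mathbf{GL}_5$-equivariance we may take $M$ to be a coordinate projection of rank $r$. For
$r\le3$ the conditions say that $b=0$. For $r=4$ they say that $b=te_5$ with $|t|\le1$. In
both cases the claim follows from the facts above. For $r=5$ they say that $|b|=1$. This holds
for all orthonormal $5$-frames, since $\Spin_7$ is transitive on $5$-planes. After a rotation,
$b=e_5$. The first four vectors are then unique up to $\Spin_7$, and their stabilizer $\SU_2$
is transitive on the choices of the fifth. This proves the claim.

Fix $b$ and let $M$ run along a line parallel to $E$. In an eigenbasis of $M$, with
eigenvalues $m_j$, put
\[
F=\sum_jb_j^2\Big/\prod_{l\ne j}m_l.
\]
For $M>0$, condition~\eqref{Z} means $F=1$. At the first semidefinite point of the line it
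means $\lim F\le1$. The function $F$ vanishes identically or decreases strictly to zero. So
the line contains exactly one solution, and $v\mapsto(M_0,b)$ is the first homeomorphism.

The group $\mathbf G_2$ is the stabilizer of a unit vector of $\R^8$. Its orbits thus
correspond to the solutions of~\eqref{Z} with $M=1\oplus M'$. The same argument applies to the
lines $1\oplus(M'+sE)$.
\end{proof}

\subsection{A matrix together with vectors}

\begin{lemma}\label{spec} The quotients of $\Her_0(\R^n)\oplus\R^n$ by $\SO_n$ and of
$\Her_0(\CC^n)\oplus\CC^n$ by $\SU_n$ are homeomorphic to vector spaces.
\end{lemma}

\begin{proof} The $\Or_n$- or $\Un_n$-orbit of $(X,x)$ is determined by the spectrum of $X$
and the spectral measure of $x$. These data are equivalent to the polynomial
\[
f(z)=\det(z-X-ixx^*)=\det(z-X)\bigl(1-ix^*(z-X)^{-1}x\bigr).
\]
By the Hermite--Biehler theorem, $f$ runs over all monic polynomials of degree $n$ whose roots
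satisfy $\operatorname{Im}z_j\ge0$ and $\operatorname{Re}\sum z_j=0$. Put
$d=\det(x,Xx,\dots,X^{n-1}x)$. Computing the resultant of $f$ and $\bar f$ in two ways gives
\[
|d|^2=2^{-n}\prod_{j,l}|z_j-\bar z_l|.
\]
If $d=0$, some eigenvector of $X$ is orthogonal to $x$, so the stabilizer realizes every
determinant. Hence the orbits of the special group correspond to the pairs $(f,d)$ satisfying
this relation.

Translate all roots upward, starting when the lowest one is real. The right-hand side then
increases strictly from $0$ to $\infty$. So $d$, together with the translate of $f$ whose
roots sum to zero, identifies the quotient with $\F\times\CC^{n-1}$.
\end{proof}

\begin{lemma}\label{adj} The quotients of $\mathfrak u_n\oplus2\CC^n$ by $\Un_n$ and of
$\so_n\oplus2\R^n$ by $\SO_n$ are homeomorphic to vector spaces.
\end{lemma}

\begin{proof} We use induction on the dimension of the group. For $\Un_1=\SO_2$ use the Hopf
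map. Otherwise discard the trivial summand of $\mathfrak u_n$. Up to trivial summands, the
slice representation at a nonzero vector $(X,0,0)$ is a product of smaller members of the two
series. At $(0,x,0)$ or $(0,0,x)$ it is the member with $n-1$ in place of $n$.

Rescaling the three summands commutes with the group, and it moves any nonzero vector
arbitrarily close to one of these vectors. So the quotient of the sphere is a manifold. The
sphere of the adjoint summand has a simplex as quotient. The sphere of the other two summands
has as quotient the ball of $2\times2$ Gram matrices of trace one. Apply Lemma~\ref{two}.
\end{proof}

\subsection{Actions of three-dimensional groups}

\begin{lemma}\label{so3} The quotients for Nos.~1--5, and the quotient of $2\Her_0(\R^3)$ by
$\SO_3$, are homeomorphic to vector spaces.
\end{lemma}

\begin{proof} In each case $X=S(V)/G$ is simply connected. We show that it is a sphere.

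\emph{Nos.~1 and 4.} Here $X$ is $S^6/\SO_3$ or $\CC P^3/\SO_3$. Finite stabilizers act on
three-dimensional slices and preserve orientation. Infinite stabilizers are circles acting on
$\CC^2$ with nonzero weights. Thus $X$ is a closed $3$-manifold.

\emph{No.~3.} Nontrivial stabilizers of nonzero vectors have order three and act on the slice
with fixed space of codimension $4-2=2$. So $X$ is a $4$-manifold. It has the rational
cohomology of $\HH P^1$, so it is a homotopy sphere.

\emph{Two symmetric matrices.} The stabilizers of nonzero vectors are trivial,
$\mathbb Z_2$, $\mathbb Z_2^2$ or $\Or_2$. In the finite ones a half-turn fixes a subspace of
codimension two in the slice. The group $\Or_2$ acts with weights $1,2,2$. Apply (A), (B) and
Lemma~\ref{two}, with $X'$ and $X''$ segments.

\emph{Nos.~2 and 5.} Here $X=Y/\Gamma$, where $\Gamma=\SO_3$ and $Y=S^8$ or $\HH P^2$. We first
show that a point fixed by a rotation $g$ with $g^2\ne1$ is fixed by a half-turn about a
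perpendicular axis.

For $S^8$, the fixed space of $g$ consists of the zero weight line and at most one weight
plane. The perpendicular half-turns fix the line and induce all reflections of the plane.

For $\HH P^2$, choose coordinates with indices $k=1,3,5$ on which $e^{it},j\in\Sp_1$ act by
left multiplication by $e^{ikt},j$. At a fixed point of $g=e^{it}$, the numbers $\cos kt$
agree for all nonzero coordinates. As $\cos t\ne\cos3t$, there are at most two such
coordinates. The case of one coordinate is clear. If there are two, with indices $k<l$, the
point is $[1:c]$ or $[1:cj]$ with $c\in\CC$. The half-turn $e^{is}j$ replaces $c$ by
$\bar ce^{i(l\mp k)s}$, which equals $c$ for a suitable $s$.

Thus all stabilizers are generated by half-turns. The fixed set of a half-turn $\tau$ is $S^4$
or $\CC P^2$, so it is connected of codimension four. In the slice of a finite stabilizer the
fixed space of $\tau$ therefore has codimension two. The infinite stabilizers are groups
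$\Or_2$ acting with three nonzero weights. By (A) and (B), $X$ is a closed $5$-manifold. It
remains to prove that $H^2(X;\F_p)=0$ for all primes $p$.

The Leray spectral sequence of the map from the Borel construction to $X$ gives an exact
sequence
\[
H^0(X;\mathcal H^1)\to H^2(X;\F_p)\to H^2_\Gamma(Y;\F_p)=H^2(B\SO_3;\F_p),
\]
where $\mathcal H^1$ has stalks $\operatorname{Hom}(\Gamma_y,\F_p)$. The second map is zero.
Indeed, its image vanishes on each $B\Gamma_y$, whereas restriction from $\SO_3$ to $\Or_2$ is
injective.

A section of $\mathcal H^1$ is a compatible family of homomorphisms $\chi_y$. The value
$\chi_y(\tau)$ is locally constant on the connected set $Y^\tau$ and is invariant under
conjugation. So it is a single constant $\varepsilon$. A Klein four-group in $\Or_2$ gives
$2\varepsilon=3\varepsilon=0$. Hence $\varepsilon=0$ and the section vanishes.
\end{proof}

\section{Estimates for irreducible groups}\label{est}

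In this section $G$ is connected, irreducible and nontrivial, and $V/G$ is a rational homology
manifold. Let $\g_1,\dots,\g_k$ be the simple ideals of $\g$. The centre has dimension at most
one, and it is zero if $\delta=1$. Write $W=W_1\ot\dots\ot W_k$, where $W_j$ has dimension
$n_j$, highest weight $\la_j$ and index $I_j$. Then
\[
N:=\dim V=\delta n_1\cdots n_k,\qquad q_j=NI_j/2n_j-\hv_j\ge0.
\]
We omit the factor $i$ from eigenvalues, and $\rk_A$ denotes the complex rank on a module $A$.
An element \emph{meets} an ideal if its component in that ideal is nonzero.

The defining modules $\CC^n$ of $\so_n$ ($n=3$ or $n\ge5$), $\su_n$ ($n\ge3$) and
$\spp_{n/2}$ ($n\ge2$), and their twists by automorphisms, are called \emph{standard}. For a
standard factor, Theorem~\ref{gen}(1) gives
\begin{equation}\label{mult}
N\ge n^2\ \ (\so_n),\qquad N\ge2n^2\ \ (\su_n),\qquad N\ge n(n+2)\ \ (\spp_{n/2}).
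\end{equation}
The first inequality comes from a plane rotation, so it also holds for $\so_4$.

\subsection{The index inequality}

\begin{lemma}\label{four} If $\delta=2$ and $\g$ is not simple, every nonzero ideal is met by
an elementary $\xi$ with $\om(\xi)=4$.
\end{lemma}

\begin{proof} A circle acting on a plane violates Theorem~\ref{gen}(1), so we may assume that
the ideal is proper. Let $v\in V=W$ be a highest weight vector, of weight $\la$. Since $\la$
is the value of the moment map at $v$, the group $G_v$ fixes $\la$ and its component $\la'$
along the given ideal. So $\la'$ vanishes on every element that is $G_v$-conjugate to its
negative. It does not vanish on $\g_v$, which contains the kernel of $\la$ in the Cartan
subalgebra. Apply Theorem~\ref{gen}(2),(3).
\end{proof}

Call $\xi$ \emph{small} if it is elementary and, in the situation of Lemma~\ref{four}, has
$\om(\xi)=4$. Every nonzero ideal is met by a small element.

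Put $\ell(\g_j)=|\la_j|^2/q_j\in(0,\infty]$. Put $\ell=2/N$ for a nonzero centre, and extend
$\ell$ additively to all ideals. By the Cauchy--Schwarz inequality, $\ell(\kk)$ is the maximum
of $\|\zeta\|^2/Q(\zeta)$ on $\kk\setminus\{0\}$.

\begin{lemma}\label{index} We have $\ell(\g)>\frac13$. If $\delta=2$ and $\g$ is not simple,
then $\ell(\g)\ge\frac12$.
\end{lemma}

\begin{proof} Apply Theorem~\ref{gen}(3) to a small $\xi$. Suppose that $\ell(\g)=\frac13$.
Then, up to sign and conjugacy, each component of $\xi$ is a positive multiple of the
corresponding highest weight. The eigenvalue $\|\xi\|$ then has multiplicity at most two on
$V\ot\CC$, a contradiction.
\end{proof}

\subsection{Tensor products}

Consider a decomposition $\g=\h\oplus\kk$ into ideals, acting on modules $A$ and $B$ of
dimensions $a$ and $b$. We allow three kinds of decomposition.
\begin{center}\begin{tabular}{llll}
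kind&&$E(A)$&$\sigma(c)$, $c\ge0$\\\hline
complex&$V=A\ot B$&$\End A$&$c(c-1)$\\
orthogonal&$V\ot\CC=A\ot B$, both orthogonal&$S^2A$&$c^2/2$\\
symplectic&$V\ot\CC=A\ot B$, both symplectic&$\Lambda^2A$&$c(c-2)/2$
\end{tabular}\end{center}
Put $\sigma(c)=0$ for $c<0$. We always write $c=a-b$ and $\xi=\eta+\zeta$, with $\eta\in\h$
and $\zeta\in\kk$. Put
\[
\ph_A(\eta)=\rk_{E(A)}\eta-\rk\ad\eta,\qquad\ph(A)=\min_{\eta\ne0}\ph_A(\eta).
\]
If $m$ is the largest multiplicity of an eigenvalue of $\eta$ on $A$, then clearly
\begin{equation}\label{crude}
\rk\xi\ge N(1-m/a).
\end{equation}
We shall often combine this with the fact that $\rk\ad\xi$ is at most the number of roots.

\begin{lemma}\label{tensor} If $\xi$ is elementary and $\eta\ne0$, then
$\om(\xi)\ge\ph_A(\eta)-\sigma(c)$.
\end{lemma}

\begin{proof} Let $c\ge0$. Denote by $\gamma_t$ the multiplicity of $t$ for $\eta$ on $A$
minus that of $-t$ for $\zeta$ on $B$. Then $\sum\gamma_t=c$. In the complex case, counting
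zero weights gives
\begin{equation}\label{exact}
\om(\xi)=\ph_A(\eta)+\ph_B(\zeta)-c^2+\sum\gamma_t^2\qquad\text{for every }\xi\in\g,
\end{equation}
and $\sum\gamma_t^2\ge c$.

In the orthogonal case $\kk\ot\CC\subset\Lambda^2B$, and there is an identity of virtual
modules $A\ot B-\Lambda^2B=S^2A-S^2(A-B)$. The last term has dimension $c(c+1)/2$. Its zero
weight has multiplicity $\gamma_0(\gamma_0+1)/2+\sum_{t>0}\gamma_t^2\ge c/2$.

In the symplectic case interchange $S^2$ and $\Lambda^2$. The dimension is now $c(c-1)/2$.
The multiplicity is $\gamma_0(\gamma_0-1)/2+\sum_{t>0}\gamma_t^2\ge c/2$, because $\gamma_0$
is even.

Let $c<0$. View $V$ as a space of linear maps over $\CC$, $\R$ or $\HH$ from the smaller
factor to the larger. The map $\pi(v)=v^*v$ takes values in a real form of $E(A)$, and it is
a submersion at injective $v$. By polar decomposition, injective maps are dense in the
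algebraic set $Z=\{v:\eta\pi(v)=0\}$. Hence $Z$ has codimension $\rk_{E(A)}\eta$.

Let $\xi\in\g_w$ with $w$ elementary, and let $K=\exp\kk$. Since $\g_w$ has rank one and is not
contained in $\kk$, we have $\kk_w=0$. So $KV^\xi\subset Z$ contains a submanifold with
tangent space $\kk w+V^\xi$, which has codimension $\rk\xi-\rk\ad\zeta$. This number is
therefore at least $\rk_{E(A)}\eta$.
\end{proof}

Suppose that $W=A\ot B$. Let $x_j$ be the eigenvalues of $\zeta$ on $B$, one from each pair
$\pm x_j$ in the last two kinds. Enlarging $\kk$ to the classical algebra of $B$ shows that
$Q(\zeta)$ is at least $c\sum x_j^2+(\sum x_j)^2$, $(c+2)\sum x_j^2$ or $(c-2)\sum x_j^2$,
respectively. Whenever the denominators are positive, it follows that
\begin{equation}\label{lk}
\ell(\kk)\le\frac1c\ \text{(strictly if $b\ge2$)},\qquad
\ell(\kk)\le\frac1{c+2},\qquad\ell(\kk)\le\frac1{c-2}.
\end{equation}

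\subsection{Nonstandard modules}

In this subsection $\h$ is simple of rank at least two, with root system $\Phi$. The module
$A$ is nontrivial, irreducible and nonstandard, with highest weight $\la$ and index $I$.
Dimensions and indices are obtained from Weyl's formula and from
$I=a(\la,\la+2\rho)/\dim\h$; they are tabulated in~\cite{MP}. The symplectic $A$ with
$a\le|\Phi|+8$ are
\begin{equation}\label{symp}
(\h,a)=(\spp_3,14),\ (\su_6,20),\ (\so_{12},32),\ (E_7,56),\
(\spp_2,16),\ (\so_{11},32),\ (\so_{13},64).
\end{equation}

\begin{lemma}\label{phi} We have $\ph(A)\ge8$ for the complex and orthogonal kinds, and
$\ph(A)\ge22$ for the symplectic kind.
\end{lemma}

\begin{proof} The module $\End A$ has a summand of highest weight $\la+\la^*>\theta$. Its
weights include all roots and the Weyl orbit of $\la+\la^*$, which is centrally symmetric. A
nonzero $\eta$ is nonzero on at least $6+2$ of these weights, or $4+4$ in type $A_2$. This
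settles the complex kind.

Suppose that $\eta$ has rank two on an irreducible self-dual module, so that only one pair of
weights $\pm\mu$ is nonzero on $\eta$. Invariance of the trace form makes $\eta$ proportional
to $\mu$. The nonzero weights then form a single Weyl orbit, consisting of an orthogonal basis
and its negative. So the module is standard. Thus $\rk_A\eta\ge4$ for the other two kinds.

For orthogonal $A$ we have $\ph_A(\eta)=\rk_A\eta+\rk_U\eta$, where $U=\so(A)/\h_\CC$ is
nonzero and has no trivial summand. If $\rk_U\eta=2$, then $U$ is the standard module of
$\h=\so_l$, and so $a=l+1$. This occurs only for the spin module of $\so_7$, and there
$\rk_A\eta=8$. Otherwise both ranks are at least four.

For symplectic $A$ we have $a\ge14$. Let $a_0=\dim A^\eta\le a-4$. If $a_0\ge4$, then
$\rk_{\Lambda^2A}\eta\ge a_0(a-a_0)\ge4(a-4)$. Otherwise all multiplicities are at most $a/2$,
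and the rank is at least $a(a-2)/4\ge4(a-4)$. Finally, $4(a-4)-|\Phi|\ge22$ both for the
modules~\eqref{symp} and for $a>|\Phi|+8$.
\end{proof}

Put $\delta_A=1$ if $A$ is orthogonal and $\delta_A=2$ otherwise. Call $A$ \emph{short} if
\[
q(A):=\delta_AI/2-\hv<3|\la|^2.
\]

\begin{lemma}\label{short} Up to automorphisms, the short modules are those in
Table~\ref{shorttab}.
\end{lemma}

\begin{table}[ht]\centering\small
\begin{tabular}{llllll}
$\h$&$A$&$a$&$I$&$\hv$&$|\la|^2$\\\hline
\multicolumn{6}{l}{\emph{orthogonal}}\\
any&adjoint&$\dim\h$&$2\hv$&$\hv$&2\\
$\so_n$, $n\ge5$&$S^2_0\CC^n$&$(n-1)(n+2)/2$&$2n+4$&$n-2$&4\\
$\spp_n$, $n\ge3$&$\Lambda^2_0\CC^{2n}$&$2n^2-n-1$&$2n-2$&$n+1$&1\\
$\so_n$, $n=7,9,15,16$&spin&$8,16,128,128$&$a/4$&$n-2$&$\lfloor n/2\rfloor/4$\\
$G_2$&&7&2&4&$2/3$\\
$G_2$&&27&18&4&$8/3$\\
$F_4$&&26&6&9&1\\
$\so_5$&$S^3_0\CC^5$&30&54&3&9\\
$\so_7$&$\Lambda^3\CC^7$&35&20&5&3\\
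$\spp_4$&$\Lambda^4_0\CC^8$&42&14&5&2\\
$\su_8$&$\Lambda^4\CC^8$&70&20&8&2\\\hline
\multicolumn{6}{l}{\emph{symplectic}}\\
$\spp_3$&$\Lambda^3_0\CC^6$&14&5&4&$3/2$\\
$\su_6$&$\Lambda^3\CC^6$&20&6&6&$3/2$\\
$\so_n$, $n=11,12$&spin&32&8&$n-2$&$\lfloor n/2\rfloor/4$\\
$E_7$&&56&12&18&$3/2$\\\hline
\multicolumn{6}{l}{\emph{not self-dual}}\\
$\su_n$, $n\ge5$&$\Lambda^2\CC^n$&$n(n-1)/2$&$n-2$&$n$&$2-4/n$\\
$\su_n$, $n\ge3$&$S^2\CC^n$&$n(n+1)/2$&$n+2$&$n$&$4-4/n$\\
$\so_n$, $n=10,14$&spin&$16,64$&$a/4$&$n-2$&$n/8$\\
$E_6$&&27&6&12&$4/3$\\
$\su_3$&$S^3\CC^3$&10&15&3&6\\
$\su_4$&$S^3\CC^4$&20&21&4&$27/4$\\
$\su_7$&$\Lambda^3\CC^7$&35&10&7&$12/7$
\end{tabular}
\caption{Short modules}\label{shorttab}
\end{table}

\begin{proof} Put $s=(\la,\theta)$. The nonstandard modules with $s=1$ are the spin modules,
the smallest modules of $G_2,F_4,E_6,E_7$, and
\[
\Lambda^r\CC^n:\ I=\tbinom{n-2}{r-1},\ |\la|^2=\tfrac{r(n-r)}n;\qquad
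\Lambda_0^r\CC^{2n}:\ I=\tbinom{2n-2}{r-1}-\tbinom{2n-2}{r-3},\ |\la|^2=\tfrac r2.
\]
Substitution gives the entries with $s=1$.

Let $s\ge2$ and $C=(\la,\la+2\rho)$. The $2\hv-4$ roots with $(\alpha,\theta)=1$ form pairs
with sum $\theta$. So $C\ge s^2/2+s(\hv-1)\ge s\hv$. Moreover,
$s(\la,2\rho)\ge\sum_{\alpha>0}(\la,\alpha)^2=\hv|\la|^2$. A short module therefore satisfies
\[
\frac{\delta_Aa}{\dim\h}<\frac{2\hv+6|\la|^2}C\le\frac2s+\frac{6s}{s+\hv}<6.
\]
By the dimension formula, the bound in terms of $s$ leaves the entries of the table and eight
further modules. None of the eight is short:
\begin{center}\begin{tabular}{c|cccccccc}
$\h$&$\su_3$&$\su_3$&$\so_5$&$\so_5$&$\so_5$&$\su_4$&$\so_7$&$\so_8$\\
$(a,s)$&(15,4)&(27,4)&(16,2)&(35,3)&(35,4)&(20,2)&(48,2)&(56,2)\\\hline
$q(A)$&32&24&9&18&25&9&9&9\\
$3|\la|^2$&32&24&15/2&15&24&33/4&33/4&9
\end{tabular}\end{center}
\end{proof}

\section{Proof of the main theorem}\label{proof}

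The implications $1\Rightarrow2\Rightarrow3$ in Theorem~\ref{main} are clear. We prove
$3\Rightarrow4$ and $4\Rightarrow1$.

\subsection{Necessity}

We keep the assumptions of Section~\ref{est}. In Steps 1--4, $\h$ is a simple ideal whose
module $A$ is nonstandard, and $W=A\ot B$. Steps 5 and 6 treat the remaining groups.

\medskip\textbf{Step 1: $\h=\su_2$, $a\ge4$.} The eigenvalues of any $\eta\ne0$ on $A$ are
simple. If $\g=\h$, then $\om=a-3$ for odd $a$ and $\om=2a-2$ for even $a$. This gives
Nos.~1--3.

Let $\g\ne\h$. We postpone the case $\delta=1$, $a=4$ to Step~6. According to the kind,
$\ph(A)$ equals $a^2-a-2$, $(a^2-5)/2$ or $a(a-2)/2-2$. This is at least $10$, so $b\le a-3$
by Lemma~\ref{tensor}. For a small $\xi$ meeting $\h$, inequality~\eqref{crude} gives
\[
4\ge2(a-1)b-b(b-1)-2\quad(\delta=2),\qquad 6\ge(a-1)b-b^2/2-2\quad(\delta=1).
\]
Hence $(a,b)=(4,1)$ or $(6,2)$, respectively. These are Nos.~4 and~5.

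\medskip\textbf{Step 2: $\g=\h$ has rank at least two.} By Lemma~\ref{index}, $A$ is short,
and $q(A)\ge0$. The adjoint modules, $S^2_0\CC^n$, $\Lambda^4\CC^8$, $\Lambda^4_0\CC^8$ and the
spin module of $\so_{16}$ are polar. For $S^2\CC^n$, $\Lambda^3\CC^6$ and $\Lambda^3_0\CC^6$,
the elements $(1,-1,0,\dots,0)$, $(1,1,1,1,-2,-2)$ and $(1,1,0)$, respectively, have
$\om\le2$.

In each of the eight remaining cases we give a nonzero isotropy algebra whose nonzero elements
all have $\om\ge8$. This contradicts Theorem~\ref{gen}. In the first five cases it is $\g$
itself.
\begin{itemize}
\item For $S^3\CC^3$, $S^3\CC^4$ and $S^3_0\CC^5$, at most $3$, $10$ and $10$ weights vanish on
$\xi\ne0$. So $\om\ge14-6$, $20-12$ and $20-8$.
\item For $(G_2,27)$, deleting the roots from the nonzero weights leaves the short roots and
their doubles. At most four of these twelve vanish on $\xi$.
\item For $(\so_7,35)$, the same deletion leaves $(\pm1,\pm1,\pm1)$ and $\pm e_j$. At most six
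of these fourteen vanish on $\xi$.
\item For $(\su_7,35)$ take the algebra $G_2$, the isotropy algebra of the associative
$3$-form. Denoting modules by their dimensions, $V-\g$ restricts to $27+7-14$ plus a trivial
module. So the bound for $(G_2,27)$ applies.
\item For the spin modules of $\so_{14}$ and $\so_{15}$, take a highest weight vector and its
real part, respectively. The isotropy algebra is $\su_7$, and $M_v$ is
$\Lambda^4\CC^7\oplus\Lambda^6\CC^7$ or $\Lambda^4\CC^7$. So the same algebra $G_2$ works.
\end{itemize}

\textbf{Step 3: $\h$ has rank at least two, $\g\ne\h$, $\delta=2$.}
Lemmas~\ref{tensor} and~\ref{phi} give $b\le a-3$. By Lemma~\ref{index} and~\eqref{lk},
\begin{equation}\label{c}
bI\ge\hv,\qquad\frac{|\la|^2}{bI-\hv}+\frac1{a-b}\ge\frac12\quad\text{(strictly if $b\ge2$)}.
\end{equation}
If $A$ is not short, the first fraction is at most $1/(3b)$ and $a>6$, which
contradicts~\eqref{c}. So $A$ is short.

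\emph{Case $b=1$.} Here $\kk$ is the centre. The arguments of Step~2 still exclude
$S^2\CC^n$, $\Lambda^3\CC^6$, $\Lambda^3_0\CC^6$, $(\su_7,35)$ and $S^3\CC^3$. For the last
one, use the isotropy algebra of $xyz$, which is a Cartan subalgebra of $\h$. By~\eqref{c},
only the adjoint modules and $\Lambda^2_0\CC^{2n}$ remain. Take a small $\xi$ meeting the
centre. Then $V^\xi$ is an eigenspace $A_t$ of $\eta$ with $t\ne0$.

In the adjoint case let $r=\frac12\rk\ad\eta$. Then $2=a-\dim A_t-r$, while
$\dim A_t\le r\le|\Phi^+|$ and $a\ge2|\Phi^+|+2$. So all positive roots, for a suitable order,
take the same nonzero value on $\eta$. This is impossible.

For $\Lambda^2_0\CC^{2n}$ the set $GV^\xi$ has real codimension at most four. It lies in the
null cone, whose complex codimension is $n-1$~\cite{KR}. Thus $n=3$. But then
$(1,1,1)\in\spp_3$ has $\om=0$.

\emph{Case $b=2$.} Take a small $\xi$ meeting $\su_2\subset\kk$, so that $\zeta$ has two
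distinct eigenvalues $-s,-t$. Let $e$ be the number of weights of $A$ whose value on $\eta$ is
neither $s$ nor $t$. Let $z$ be the number of positive roots vanishing on $\eta$. The equation
$\om(\xi)=4$ reads
\begin{equation}\label{ez}
e+z=|\Phi^+|-a+3.
\end{equation}
Nonnegativity of the right-hand side and~\eqref{c} leave $S^2\CC^3$, $(G_2,7)$,
$\Lambda^2\CC^n$, $(\so_9,16)$, $(\so_{10},16)$ and $(E_6,27)$. We show that $e+z$ always
exceeds the right-hand side of~\eqref{ez}. For the first two modules, inspection of the weights
gives $e+z\ge1$ and $e+z\ge3$. The case of $\so_9$ follows from that of $\so_{10}$, since
enlarging $\g$ does not increase $\om$.

The other three modules contain $u=3,5,6$ weights, respectively, whose pairwise differences
are roots. If $x$ of these weights take neither value $s,t$, then at least
$\lfloor(u-x-1)^2/4\rfloor$ of the $\binom u2$ differences vanish. Average over the Weyl group,
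which is transitive on weights and on roots. This gives
\[
e+z\ge\min_{0\le x\le u}\Bigl(\frac{ax}u+|\Phi^+|\tbinom u2^{-1}
\Bigl\lfloor\frac{(u-x-1)^2}4\Bigr\rfloor\Bigr).
\]
The minima are $a/3>3$, $36/5>7$ and $69/5>12$, contrary to~\eqref{ez}.

\emph{Case $b\ge3$.} The sum in~\eqref{c} is convex in $b$. For $a\ge10$ it is at most
$\frac5{16}+\frac17$ at $b=3$, and less than $\frac16+\frac13$ at $b=a-3$. For the four short
modules with $a<10$, substitution leaves $b=3$ and $A=S^2\CC^3$, $(G_2,7)$ or $(\so_7,8)$.

Take a small $\xi$ with nonscalar $\zeta$. Let $m_1\ge m_2$ be the two largest multiplicities
of $\eta$ on $A$, and let $r=\frac12\rk\ad\eta$. Then
\[
2=\om(\xi)/2\ge3a-2m_1-m_2-3-r.
\]
The right-hand side is at least $3$ if $\eta=0$ or $m_1\le3$. Otherwise $\h=\so_7$ and
$(m_1,m_2,r)=(4,4,5)$ or $(4,2,7)$, and it equals $4$. Thus Step~3 yields no groups.

\medskip\textbf{Step 4: $\h$ has rank at least two, $\g\ne\h$, $\delta=1$.} Now the
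coefficient of $Q$ on $\h$ is $q=bI/2-\hv\ge0$.

\emph{Orthogonal $A$.} Lemmas~\ref{tensor} and~\ref{phi} give $3\le b\le a-2$.
Lemma~\ref{index} and~\eqref{lk} give
\[
\frac{|\la|^2}{bI/2-\hv}+\frac1{a-b+2}>\frac13.
\]
If $A$ is not short, the first fraction is less than $1/(3b)$ and $a\ge10$, so the inequality
fails. For short $A$, convexity in $b$ and substitution leave the adjoint modules of $\su_3$
and $\so_5$, and the following cases.
\begin{center}\begin{tabular}{c|ccccc}
$A$&$(G_2,7)$&$(\so_7,8)$&$(\so_9,16)$&$(F_4,26)$&$\Lambda^2_0\CC^6$\\\hline
$b$&4, 5&5, 6&4, 5&3, 4&3
\end{tabular}\end{center}
For $b\le6$ we have $\kk=\so_b$, by Step~1.

Let $b=3$, and take a small $\xi$ meeting $\kk$. Then $6\ge2a-|\Phi|-2$ by~\eqref{crude},
which leaves only $F_4$. Scale $\zeta$ to have eigenvalues $0,\pm1$. Let $e$ count the positive
short roots whose value on $\eta$ is not $0,\pm1$, and define $z$ as in Step~3. Then
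$\om(\xi)=2+2e+2z$. Consider four orthogonal short roots, whose pairwise sums and differences
are roots. Each one with value other than $\pm1$ contributes to $e$ or $z$. Each pair with
values $\pm1$ contributes a long root to $z$. So $e+z\ge3$ and $\om(\xi)\ge8$, a
contradiction.

For the two adjoint modules, $\ph(A)=18$ and $30$. The minima occur at eigenvalue
multiplicities $(2,4,2)$ and $(3,4,3)$. If $b\ge4$, Lemma~\ref{tensor} gives $\om\ge18-8$ and
$\om\ge30-18$, which is impossible.

For $(G_2,7)$ with $b=5$ and $(\so_7,8)$ with $b=6$, let $\xi\in\so_b$ be a plane rotation.
The isotropy algebra in $\h\oplus\so_{b-2}$ of a generic vector of $V^\xi$ is zero. Indeed,
its second component commutes with a generic Gram matrix. Its first component then kills three
generic vectors of $\R^7$, or four of $\R^8$. Since $\om(\xi)=8$, this contradicts
Lemma~\ref{rankone}.

For $\so_9$ and $F_4$ with $b\ge4$, take $\xi=\theta\in\h$. In the first case
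$\mathfrak c=\spp_1\oplus\spp_2\oplus\so_b$ acts on $\CC^2\ot\CC^4\ot\CC^b$, and its form $Q$
has coefficients $2b-2$, $b-3$, $10-b$. In the second case $\mathfrak c=\spp_3\oplus\so_4$
acts on $\Lambda^2_0\CC^6\ot\CC^4$, with coefficients $4$ and $12$. All are positive, while
$\om(\theta)=4q+6\ge10$ by~\eqref{theta}. This again contradicts Lemma~\ref{rankone}. Only
Nos.~13 and~14 remain.

\emph{Symplectic $A$.} If $b=2$, a small $\xi$ meeting $\kk$ gives $6\ge a-|\Phi|-2$, so $A$
is in~\eqref{symp}. The first four modules there give polar representations. For $\spp_2$,
equality would require a regular $\eta$ with only two eigenvalues, which is impossible. For
$\so_{11}$ we have $q<0$. For $\so_{13}$ we have $\ell(\g)=\frac3{10}+\frac1{60}<\frac13$.

Let $b\ge4$. Lemmas~\ref{tensor} and~\ref{phi} give $c\ge8$, so
$\ell(\kk)\le1/(c-2)\le\frac16$. Hence $\ell(\h)>\frac16$, and $A$ is short. By
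Table~\ref{shorttab}, the inequality $\ell(\g)>\frac13$ leaves only $\Lambda^3_0\CC^6$ with
$b=4$. If $B=S^3\CC^2$, an element meeting $\kk$ has $\om\ge42-20$. If $\kk=\spp_2$, take
$\xi=\theta\in\kk$. Then $\mathfrak c=\spp_3\oplus\spp_1$ has coefficients $1$ and $5$, while
$\om(\xi)=22$. This contradicts Lemma~\ref{rankone}.

\medskip\textbf{Step 5: all factors are standard, $\delta=2$.} By~\eqref{mult} and
Theorem~\ref{gen}(1), $k\ge2$. For the complex kind with $\h$ semisimple, $\ph_A(\eta)$ is the
rank of $\eta$ on $\mathfrak{sl}(A)/\h_\CC$. Counting weights gives the following values.
\begin{center}\begin{tabular}{c|ccccc}
$\h$&$\su_a$&$\so_a$&$\spp_2$&$\spp_3$&$\spp_{a/2}$, $a\ge8$\\\hline
$\ph(A)$&0&$2a-2$&2&6&$2a-4$
\end{tabular}\end{center}
If $A=A_1\ot A_2$ and $\eta$ is nonzero on $A_1$, the summand
$\mathfrak{sl}(A_1)\ot\mathfrak{sl}(A_2)$ gives $\ph_A(\eta)\ge2(a_1-1)(a_2^2-1)$. So for such
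a product $\ph(A)\ge6$, and $\ph(A)\ge12$ unless $a=4$. Lemma~\ref{tensor} says that
\begin{equation}\label{pc}
\ph(A)\le4+\sigma(c).
\end{equation}

\emph{Case $k\ge3$.} Let $B$ be a factor $W_j$ of largest dimension and $A$ the product of the
others. By~\eqref{pc}, either $a=4$ and $b=2$, which gives Nos.~8 and~9, or $c\ge4$. Assume
the latter. Enlarging $\g_j$ to $\su_{n_j}$ gives
$\ell(\g_j)\le(n_j-1)/(ab-n_j^2)\le(n_j-1)/(bc)$. The centre contributes less than $1/(bc)$.
The sum of $n_j-1$ over the factors of $A$ is at most $a/2$. Therefore
\[
\frac12\le\ell(\g)<\frac{3b+c}{2bc},\qquad\text{that is,}\qquad(b-1)(c-3)<3.
\]
Then $(a,b)=(6,2)$, $(7,2)$ or $(7,3)$. But $a$ is a product of integers not exceeding $b$, a
contradiction.

\emph{Case $k=2$, $a=b$.} By~\eqref{pc}, each simple ideal is $\su_a$, $\so_3$ or $\spp_2$.
For $\su_a\oplus\su_a$ and $\su_4\oplus\spp_2$, formula~\eqref{exact} with $\gamma=0$ produces
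an element with $\om\le2$. For $\su_3\oplus\so_3$, a centre would give the element
$\operatorname{diag}(1,0,0)\in\mathfrak u_3$ with $\om=2$; so we obtain No.~10. For
$\so_3\oplus\so_3$, inequality~\eqref{crude} gives $\om\ge12-4$.

For $\spp_2\oplus\spp_2$ the centre is nonzero, because $\delta=2$. A small $\xi$ meeting it
has $\sum\gamma_t^2\ge2$. By~\eqref{exact}, it meets at most one simple ideal. Then
$\om(\xi)\ge16-8$, a contradiction.

\emph{Case $k=2$, $a>b$.} Let $\h$ be the simple ideal acting on $A$, and put $e=2b-a$, so
that $a=2c+e$. By~\eqref{mult}, either $\h=\so_a$ and $e\ge0$, or $\h=\spp_{a/2}$ and $e\ge2$.
Apply Lemma~\ref{tensor} to $V\ot\CC=(B\oplus B^*)\ot A$, with the roles of the ideals
reversed. For a small $\xi$ with $\zeta\ne0$ we obtain, respectively,
\begin{equation}\label{rev}
4\ge2\rk_{S^2B}\zeta-e^2/2,\qquad 4\ge2\rk_{\Lambda^2B}\zeta+\ph_B(\zeta)-e(e-2)/2.
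\end{equation}
Counting pairs of eigenvalues with nonzero sum shows that $\rk_{S^2B}\zeta\ge b$. It also
shows that $\rk_{\Lambda^2B}\zeta$ is at least $1$, $2$ and $b-1$ for $b=3$, $b=4$ and
$b\ge5$.

Let $\h=\so_a$. If $e\le1$, then $b=2$ by~\eqref{rev}, and we get Nos.~6 and~7. If $e\ge2$,
then~\eqref{pc} gives $4c+2\le4+c(c-1)$, so $c\ge5$. Hence
$\ell(\g)<\frac1{e+2}+\frac1c<\frac12$, which is impossible.

Let $\h=\spp_{a/2}$. If $e\ge6$, then~\eqref{pc} gives $c\ge6$, and
$\ell(\g)<\frac1{e-2}+\frac1c<\frac12$. If $e=4$, then~\eqref{rev} and $a>b$ force
$(a,b)=(6,5)$, which violates~\eqref{pc}. If $e=2$, then~\eqref{rev} forces
$[\kk,\kk]=\su_b$ with $b=3$ or $4$.

It remains to rule out a centre. For $b=3$, the element with $\zeta=(1,1,-1)$ and
$\eta=(1,1,-1,-1)$ would have $\om=2$. For $b=4$, inequality~\eqref{rev} forces every small
element to have $\zeta$ with spectrum $(x,x,-x,-x)$, so none meets the centre. We get Nos.~11
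and~15.

\medskip\textbf{Step 6: $\delta=1$, and each factor is standard or $S^3\CC^2$.} The number
$R_j$ of roots of $\g_j$ is at most $n_j^2/2$. By~\eqref{mult}, it is also at most $N/2$.

Suppose that $A=S^3\CC^2$ occurs, so that $N=4b$. An element meeting $\h$ has
$\om\ge3b-2-R$, where $R$ is the number of roots of $\kk$. If $B$ is standard,
then~\eqref{mult} gives $b=2$, and the representation is polar. If $B=S^3\CC^2$, then
$\om\ge8$. Otherwise $B$ has at least two factors and $b\ge6$. We have $R\le b^2/8+2$, which
gives $\om>6$ for $b<20$. Also, the largest factor of $B$ contributes at most $2b$ roots, and
the others together at most $b/2$. This gives $\om\ge b/2-2>6$ for $b\ge20$.

So all factors are standard. Combine the ideals $\spp_1$ in pairs into ideals $\so_4$ acting
on $\CC^4$, and renumber so that $n_1\ge\dots\ge n_k$. Now only $n_k$ can equal $2$. If
$k\le2$, the representation is polar.

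\emph{Case $k=3$, $n_3=2$.} Here $\g=\so_p\oplus\spp_l\oplus\spp_1$ with $l\ge2$, and
$l+1\le p\le4l$ by~\eqref{mult}. Take a small $\xi$ meeting $\spp_1$, and let $\xi'$ be its
component in $\so_p$. We use the identity $\rk_{S^2U}-\rk_{\Lambda^2U}=\rk_U$.

If $p>2l$, apply Lemma~\ref{tensor} to $A=\CC^{2l}\ot\CC^2$. Since
$S^2A=(S^2\CC^{2l}\ot S^2\CC^2)\oplus\Lambda^2\CC^{2l}$, we get
\[
\om(\xi)\ge2l(2l+1)-2l-2-(2l-1)^2/2>6.
\]
If $p\le2l$, apply it to $A=\CC^p\ot\CC^2$. Since
$\Lambda^2A=(\Lambda^2\CC^p\ot S^2\CC^2)\oplus S^2\CC^p$, we get
\[
6\ge p(p-1)+\rk_{\CC^p}\xi'-2-2(p-l)(p-l-1)\ge p^2/2-2.
\]
So either $(p,l)=(3,2)$, which is No.~12, or $(p,l)=(4,2)$ and $\xi'=0$. In the latter case
$\om(\xi)\ge16-8-2$. Equality would require a regular element of $\spp_2$ with only two
eigenvalues, so this case is excluded.

\emph{Case $k\ge3$, $n_3\ge3$.} Take a small $\xi$ meeting the last ideal. Put
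$P=n_1\cdots n_{k-1}$ if $n_k=2$, and $P=2n_1\cdots n_{k-1}$ otherwise. We claim that
\begin{equation}\label{ab}
\om(\xi)\ge P-\sum_{j\ge1}R_j,\qquad\om(\xi)\ge P/2-\sum_{j\ge2}R_j.
\end{equation}
The first inequality follows from~\eqref{crude}. For the second, let $A=W_1$. Let $\alpha_t$
and $\beta_t$ be the multiplicities of $\eta$ on $A$ and of $-\zeta$ on $B$, and put
$D=a^2-\sum\alpha_t^2$. Then
\[
\rk\xi=ab-\sum\alpha_t\beta_t\ge\frac b{2a}D+\frac a{2b}\Bigl(b^2-\sum\beta_t^2\Bigr)
\ge\frac b{2a}D+\frac P2.
\]
For $\so_a$ we have $\rk\ad\eta\le D/2$ and $b\ge a$. For $\spp_{a/2}$ we have
$\rk\ad\eta=(D+a-\alpha_0)/2$, $b\ge a+2$ and $D\ge a(a-\alpha_0)/2$. In both cases
$bD/2a\ge\rk\ad\eta$, which proves the claim.

Recall that $R_j\le n_j^2/2$, and that $R_j=2$ for $n_j\le3$. If $k=3$, the second inequality
of~\eqref{ab} gives $n_1-n_2\le2$. The first then forces $n_1=n_2=n_3=3$, where it gives
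$\om\ge12$. If $k=4$ and $n_3=3$, the second gives $\om\ge3n_2^2/2-R_2-4>6$. If $k=4$ and
$n_3\ge4$, it gives $\om\ge n_2^2/2\ge8$. If $k\ge5$, it gives
$\om\ge(3^{k-3}-k+1)n_2^2/2>6$. So this case does not occur, and necessity is proved.

\subsection{Sufficiency}

Nos.~1--5 are covered by Lemma~\ref{so3}. In the other cases we divide successively by normal
subgroups, in the manner of the ``simplification'' of~\cite[\S8]{S1}. The maps of
Lemmas~\ref{gram} and~\ref{cayley} are equivariant, so the remaining factors act linearly on
their targets.

\emph{Nos.~6--9.} In Nos.~6 and~7 the group contains $-E$, and hence $\Or_3$. Dividing by
$\Or_3$, or by $\SO_4$ in Nos.~8 and~9, gives $\Her_0(\R^4)=\R^3\ot\R^3$, up to a trivial
summand. The group $\SU_2$ acts on one factor through $\SO_3$, with quotient
$\Her_0(\R^3)\oplus\R$. The centre of $\Un_2$ acts on this space as a circle with two nonzero
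weights. The quotient of $\CC^2$ by such a circle is $\R^3$.

\emph{No.~10.} Dividing by $\SU_3$ gives $\Her_0(\CC^3)\oplus\CC$. As an $\SO_3$-module,
$\Her_0(\CC^3)=\Her_0(\R^3)\oplus\R^3$. Apply Lemma~\ref{spec}.

\emph{Nos.~11 and 15.} Dividing by $\Sp_{n-1}$, where $n=3$ or $4$, gives the $\SU_n$-module
$\Her_0(\HH^n)=\Her_0(\CC^n)\oplus\Lambda^2\CC^n$. For $n=3$ apply Lemma~\ref{spec}. For $n=4$
this is the $\SO_6$-module $\so_6\oplus2\R^6$, and Lemma~\ref{adj} applies.

\emph{No.~12.} Dividing by $\Sp_2$ gives
$\Her_0(\HH^3)=\Her_0(\R^3)\oplus(\R^3\ot\operatorname{Im}\HH)$. Dividing by $\Sp_1$ then gives
$2\Her_0(\R^3)\oplus\R$. Apply Lemma~\ref{so3}.

\emph{Nos.~13 and 14.} Apply Lemma~\ref{cayley} and then Lemma~\ref{spec}.

This completes the proof of Theorem~\ref{main}.

\medskip\textbf{Remark.} Table~2 of the arXiv version of~\cite{GL} marks the quotient of No.~7
as having a boundary. For the connected group it has none. As a second check, dividing first by
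$\Un_2$ gives the $\SO_3$-module $\Her_0(\R^3)\oplus\R^3$ of Lemma~\ref{spec}. A boundary
appears when complex conjugation is adjoined, which replaces $\SO_3$ by $\Or_3$.

\end{document}
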